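\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\go}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[The Marshall--Shin bound]{A short proof of the Marshall--Shin bound for the cohomology of $U(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall and Shin bounded the $L^2$-cohomology of congruence ball quotients, assuming the endoscopic classification for inner forms of unitary groups. We give a shorter proof under the same assumption. Their key local input, a uniform bound for fixed vectors in supercuspidal representations of $GL_3$, is replaced by an inequality for Speh representations that comes from restriction to the mirabolic subgroup. No case of the Ramanujan conjecture at finite places is used, and the $\epsilon$ and the exceptional case in their theorems disappear.
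\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Marshall and Shin \cite{MS} on the growth of cohomology in congruence covers of arithmetic ball quotients. Fix a CM extension $E/F$, with $\A$ the adeles of $F$, and an inner form $G$ of the quasi-split unitary group $U(N)$ attached to $E/F$. Suppose that $G(F_{v_0})\simeq U(N-1,1)$ for one real place $v_0$, and that $G(F_v)$ is compact for the remaining real $v$. Fix a finite set $S$ of finite places, containing those where $E$ or $G$ ramifies, and a compact open subgroup $K=\prod K_v$ of $G(\A_f)$ that is hyperspecial outside $S$.

The level $\gn$ ranges over the nonzero ideals of $\cO_F$ whose prime factors split in $E$ and lie outside $S$. At such a prime $K_v\simeq GL_N(\cO_v)$, and we let $K(\gn)$ be the kernel of $K\to GL_N(\cO_F/\gn)$. Let $Y(\gn)$ be the quotient of the complex $(N-1)$-ball by $\Gamma(\gn)=G(F)\cap K(\gn)$, and let $h^d_{(2)}$ denote the dimension of $L^2$-cohomology in degree $d$. Implied constants depend only on $G$, $S$ and $K$.

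\begin{theorem}\label{thmY}
Suppose that the endoscopic classification \cite[Theorem 1.7.1]{KMSW} holds. Then for $0\le d<N-1$,
\[
h^d_{(2)}(Y(\gn))\ll \vol(Y(\gn))^{Nd/(N^2-1)}.
\]
\end{theorem}

With an extra $\epsilon$ in the exponent, and for $\gn$ prime to $6$, this is \cite[Theorem 1.1]{MS}. As in that paper, the classification is understood to include the local theorems that define its packets, and Mok's results \cite{M} for quasi-split groups. The statements we use are listed in Section \ref{application}.

The trivial exponent in this problem is $1$, and the conjecture of Sarnak and Xue \cite{SX} predicts $d/(N-1)+\epsilon$. Marshall \cite{Ma} used endoscopy to go beyond this prediction for $N=3$, and \cite{MS} did so for all $N$. Unitary groups of other signatures were later treated with the stable trace formula by Gerbelli-Gauthier \cite{GG} and by Dalal and Gerbelli-Gauthier \cite{DG}. The latter paper, which takes the local bounds of Marshall and Shin as input, also shows that the exponent above is attained in some towers when $d\not\equiv N \pmod 2$.

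The longest part of \cite{MS} is a bound for the fixed vectors of a principal congruence subgroup that is uniform over the representations of $GL_3$ of a $p$-adic field. It is proved there from Howe's construction of supercuspidals. The published version \cite[Lemma A.1]{MS2} obtains such a bound instead from Lapid's theorem \cite{La} on the support of supercuspidal Whittaker functions, whose proof uses the Rankin--Selberg functional equation and the integrality of formal degrees. Our main point is that no such bound for $GL_3$ is needed.

\subsection{Outline of the proof}

We work with $X(\gn)=G(F)\backslash G(\A)/K(\gn)K_\infty$, where $K_\infty$ is maximal compact. Write $Q=|\cO_F/\gn|$, and $q_v$ for the norm of a prime $v$.

\begin{theorem}\label{thmX}
Under the hypothesis of Theorem \ref{thmY}, for $0\le d<N-1$,
\[
h^d_{(2)}(X(\gn))\ll Q^{Nd+1}\prod_{v\mid\gn}(1-1/q_v).
\]
\end{theorem}

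This contains \cite[Theorem 1.2]{MS}, where the factors are $1+1/q_v$ if $(N,d)=(4,2)$. To deduce Theorem \ref{thmY}, put
\[
g_m=|GL_m(\cO_F/\gn)|\asymp Q^{m^2}\prod_{v\mid\gn}(1-1/q_v),\qquad I=[\Gamma(\cO_F):\Gamma(\gn)]\asymp\vol(Y(\gn)).
\]
The group $K/K(\gn)$, of order $g_N$, permutes the components of $X(\gn)$, and the stabilizer of $Y(\gn)$ has order $I$. Hence $h^d_{(2)}(Y(\gn))\le (I/g_N)h^d_{(2)}(X(\gn))\ll I\,Q^{-(N^2-1-Nd)}$. The determinant of an element of $\Gamma(\cO_F)$ is a unit of $E$ with norm $1$ to $F$, hence a root of unity. So $I\ll|SL_N(\cO_F/\gn)|\le Q^{N^2-1}$, and Theorem \ref{thmY} follows.

The global strategy for Theorem \ref{thmX} is that of \cite{MS}. Cohomology in degree $d$ comes from Arthur parameters $\boxplus_i\,\mu_i\boxtimes\nu(n_i)$ with $n_1\ge N-d$, a fact due to Bergeron, Millson and Moeglin \cite{BMM}. Character identities control the places prime to $\gn$, and the cusp forms $\mu_i$ are counted on smaller unitary groups.

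To organize the count, we attach to a representation $\mu$ of $GL_m$ the number $\rho(\mu)$, which is the dimension of its vectors of level $\gn$ divided by $g_m$. Betti numbers grow at most linearly in finite covers, and this gives $\sum_\mu\rho(\mu)\ll1$ for the relevant cusp forms. The Speh representation $\mu[n]$ attached to $\mu\boxtimes\nu(n)$ satisfies
\begin{equation}\label{key}
\rho(\mu[n])\le Q^{-m(m+1)n(n-1)/2}\rho(\mu)^n .
\end{equation}
The theorem reduces to the bound $\sum_\mu\rho(\mu[n])\ll Q^{1-mn^2}$ for $n\ge2$, which follows at once from these two facts if $(m-1)(n-1)\ge2$. If $m=1$ then $\mu[n]$ is a character. If $m=n=2$ one power of $Q$ is missing, and we recover it from multiplicity one for a torus in $GL_2$.

For supercuspidal $\mu$, the local form of \eqref{key} is, up to a constant, a theorem of Dalal, Gerbelli-Gauthier and Marshall \cite[Theorem 3.2.1]{DGM}, and the idea of restricting to $GL_{mn-1}$ is theirs. They work in degenerate Whittaker models, and combine the result with \cite[Lemma A.1]{MS2} and the Zelevinsky classification to treat general representations. What we add is a direct proof for every unitary generic $\mu$, with constant $1$, and the observation that \eqref{key} can replace the supercuspidal bound. Our proof realizes the inner product of $\mu[n]$ on the mirabolic subgroup, in the spirit of \cite{Be3} and \cite{LM}.

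A second simplification comes from the fact that unramified twists of inducing data do not change dimensions of fixed vectors. This replaces both the known cases of the Ramanujan conjecture and the compactness argument with twisted characters in \cite{MS}.

\section{Notation}\label{notation}

Let $k$ be a $p$-adic field with integers $\go$, uniformizer $\varpi$, and residue field of order $q$. Fix $\ell\ge1$. Write $K_\ell=1+\varpi^\ell M_m(\go)$ for any $m$, and
\[
\gamma_m=|GL_m(\go/\varpi^\ell)|=q^{\ell m^2}\prod_{j=1}^m(1-q^{-j}).
\]
For an admissible representation $\pi$ of $GL_m(k)$, put $\rho(\pi)=\gamma_m^{-1}\dim\pi^{K_\ell}$. We abbreviate $\pi\otimes|\det|^s$ to $\pi|\cdot|^s$. Let $B_{a,b}\subset GL_{a+b}$ be the block upper triangular subgroup of type $(a,b)$, and let $\pi_1\times\pi_2$ denote normalized induction from it. The index of $B_{a,b}(\go/\varpi^\ell)$ in $GL_{a+b}(\go/\varpi^\ell)$ is $\gamma_{a+b}/(\gamma_a\gamma_bq^{\ell ab})$, so the Iwasawa decomposition gives
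\begin{equation}\label{ind}
\rho(\pi_1\times\pi_2)=q^{-\ell ab}\rho(\pi_1)\rho(\pi_2).
\end{equation}

An irreducible unitary generic representation $\mu$ of $GL_m(k)$ is a product, in any order, of representations $\delta_j|\cdot|^{s_j}$ with $\delta_j$ unitary square integrable and $s_j\in(-\frac12,\frac12)$. See \cite{Ta}, and \cite{Vo} for the same statement over $\C$. By the Langlands classification,
\begin{equation}\label{costandard}
\mu|\cdot|^{(1-n)/2}\times\mu|\cdot|^{(3-n)/2}\times\cdots\times\mu|\cdot|^{(n-1)/2}
\end{equation}
therefore has a unique irreducible subrepresentation. This is the Speh representation $\mu[n]$. It is unitary \cite{Ta}, and it equals $\mu\circ\det$ if $m=1$.

Above each place $v$ of $F$ we fix a place $w$ of $E$. If $\mu$ is a unitary cuspidal representation of $GL_m(\A_E)$, then each $\mu_w$ is unitary and generic, and we put
\[
\rho(\mu[n])=\prod_{v\mid\gn}\rho(\mu_w[n]),\qquad \rho(\mu)=\rho(\mu[1]),
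\]
where the factor at $v$ is formed with $k=E_w=F_v$ and $\ell=\mathrm{ord}_v\gn$.

For finite $w$ let $L_w=W_{E_w}\times SU(2)$, and for infinite $w$ let $L_w=\C^\times$. If $w$ is finite and $\Omega$ is a set of irreducible representations of $L_w$, we say that $\mu_w$ has \emph{type} $\Omega$ if every irreducible constituent of its Langlands parameter is an unramified twist of a member of $\Omega$. Thus type $\{1\}$ means unramified.

Finally, fix a unitary Hecke character $\chi_-$ of $E$, unramified outside $S$, that extends the quadratic character of $\A^\times$ attached to $E/F$. It exists because that character is trivial on the intersection of $\A^\times$ with $E^\times\prod_{v\notin S}(\cO_E\otimes\cO_v)^\times$, namely $F^\times\prod_{v\notin S}\cO_v^\times$ (products over finite $v$).

\section{Application of the global classification}\label{application}

A discrete parameter for $G$ is a formal sum $\psi=\boxplus_{i}\,\mu_i\boxtimes\nu(n_i)$, subject to conditions that we may ignore. Here $\mu_i$ is a conjugate self-dual cuspidal representation of $GL_{m_i}(\A_E)$, $\nu(n)$ is the $n$-dimensional irreducible representation of $SL_2(\C)$, and $\sum m_in_i=N$. We use standard base change, so the localization $\psi_v$ is determined by its restriction to $L_w\times SL_2(\C)$, obtained by replacing each $\mu_i$ with the Langlands parameter of $\mu_{i,w}$. It is called bounded if $L_w$ has bounded image. Its packet $\Pi_{\psi_v}$ is a finite multiset of representations of $G(F_v)$. For finite $v$ and a compact open subgroup $J$, put
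\[
D(\psi_v,J)=\sum_{\pi\in\Pi_{\psi_v}}\dim\pi^J .
\]
We use the same notation for the quasi-split groups $U(m)$. The parts of the classification that we need are the following.

\medskip\noindent\textbf{(C1)} The discrete spectrum of $G$ embeds in the direct sum, over $\psi$, of the restricted tensor products $\otimes'_v\pi_v$ with $\pi_v\in\Pi_{\psi_v}$ \cite[Theorem 1.7.1]{KMSW}. If $v\notin S$ splits in $E$, the only member of $\Pi_{\psi_v}$ is $\mu_{1,w}[n_1]\times\mu_{2,w}[n_2]\times\cdots$.

\medskip\noindent\textbf{(C2)} If $\mu$ is a conjugate self-dual cuspidal representation of $GL_m(\A_E)$, then one of $\mu$ and $\mu\otimes\chi_-^{-1}$ is a parameter $\phi$ for $U(m)$. Its local packets are nonempty. The direct sum of all $\otimes'_v\sigma_v$ with $\sigma_v\in\Pi_{\phi_v}$, over all such $\phi$, embeds in the discrete spectrum of $U(m)$ \cite[Theorems 2.4.2, 2.5.1 and 2.5.2]{M}.

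\medskip\noindent\textbf{(C3)} Let $v$ be finite. Every $\psi_v$ can be obtained from a bounded parameter $\psi_M$ of a Levi subgroup $M$ by twisting with an unramified character $\lambda$ of $M$. For any such presentation, the sum of the members of $\Pi_{\psi_v}$ is parabolically induced from $\sum_{\sigma\in\Pi_{\psi_M}}\sigma\otimes\lambda$, in the Grothendieck group. (It is zero if $M$ does not transfer to $G$.) This is how the packets are constructed in \cite{KMSW,M}. Since $\lambda$ is trivial on compact subgroups, $D(\psi_v,J)$ \emph{does not depend on} $\lambda$.

\medskip\noindent\textbf{(C4)} Let $v$ be finite and nonsplit, and let $\psi_v$ be bounded. The element $s=\psi_v(1,-1)$ defines an endoscopic group $H=U(a)\times U(b)$, with $a+b=N$, and $\psi_v$ comes from a parameter $\psi^H$ of $H$. For each $(a,b)$ we fix the two characters of $E_w^\times$ that define the embedding of $L$-groups. If $f\in C_c^\infty(G(F_v))$ has transfer $f^H$, the character identity for $s$ reads $\sum_\pi\tr\pi(f)=\pm f^H(\psi^H)$ \cite[Theorem 1.6.1]{KMSW}. In turn, $f^H$ is the twisted transfer of a function $\tilde f$ on $GL_a(E_w)\times GL_b(E_w)$ that depends only on $f$ and $(a,b)$ \cite[Proposition 3.1.1]{M}. By \cite[Theorem 3.2.1]{M},
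\begin{equation}\label{char}
\sum_{\pi\in\Pi_{\psi_v}}\tr\pi(f)=\pm\tr\big(\Sigma(\tilde f)\,\theta\big),
\end{equation}
where $\Sigma$ is the irreducible unitary representation attached to the base change of $\psi^H$, and $\theta$ is a unitary intertwining operator. Up to unramified twists and the two fixed characters, the Langlands parameter of $\Sigma$ has the same irreducible constituents as $\psi_v|_{L_w}$. If $v$ is split and the packet is nonempty, the same holds with $(a,b)=(N,0)$ and $\theta=1$ \cite[Theorem 1.6.4]{KMSW}.

\medskip
For split $v\notin S$ we have $\tilde f=f$. For almost all nonsplit $v$ we may choose the two characters unramified, and the ordinary and twisted fundamental lemmas let us take $\tilde f$ to be the unit of the spherical Hecke algebra when $f$ is. Adding nonsplit places to $S$ changes neither $K(\gn)$ nor the allowed $\gn$. So we assume that this holds for all $v\notin S$, and that $S$ is nonempty.

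Matsushima's formula, which is valid for $L^2$-cohomology by \cite{BC}, and (C1) now give
\begin{equation}\label{Mats}
h^d_{(2)}(X(\gn))\le\sum_\psi h^d(\psi)D(\psi),
\end{equation}
where
\[
h^d(\psi)=\sum_{\pi_\infty\in\Pi_{\psi_\infty}}\dim H^d(\g,K_\infty;\pi_\infty),\qquad D(\psi)=\prod_{v\nmid\infty}D(\psi_v,K(\gn)_v).
\]

\section{Bounding the contribution of a single parameter}

\begin{prop}\label{single}
There are finite sets $\Omega_v$, independent of $\gn$ and equal to $\{1\}$ for $v\notin S$, such that $D(\psi)=0$ unless $\mu_{i,w}$ has type $\Omega_v$ for all $i$ and all finite $v\nmid\gn$. Moreover,
\[
D(\psi)\ll g_N\,Q^{-m_1n_1(N-m_1n_1)}\prod_i\rho(\mu_i[n_i]).
\]
\end{prop}

\begin{proof}
By (C1) and \eqref{ind}, the factors of $D(\psi)$ at $v\mid\gn$ have product at most the right hand side. It remains to show, for $v\nmid\gn$, that $D(\psi_v,K_v)$ vanishes unless the $\mu_{i,w}$ have a suitable type $\Omega_v$, and that it is at most a constant $C_v$, with $C_v=1$ for $v\notin S$.

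By (C3) we may replace $\psi_v$ with a bounded parameter, as this changes the constituents of $\psi_v|_{L_w}$ only by unramified twists. Apply \eqref{char} to $f=\vol(K_v)^{-1}1_{K_v}$, and let $\tilde J$ be a compact open subgroup under which $\tilde f$ is left invariant. The operator $\Sigma(\tilde f)\theta$ has norm at most $\|\tilde f\|_1$ and image in $\Sigma^{\tilde J}$, so
\[
D(\psi_v,K_v)\le\|\tilde f\|_1\dim\Sigma^{\tilde J}.
\]
If $v\notin S$, the right hand side is $1$ when $\Sigma$ is unramified and $0$ otherwise, as required. If $v\in S$, only finitely many pairs $(\tilde f,\tilde J)$ occur. By Bernstein's theorems, $\dim\Sigma^{\tilde J}$ is bounded over all irreducible $\Sigma$ \cite{Be1}, and those with $\Sigma^{\tilde J}\ne0$ have finitely many cuspidal supports up to unramified twist \cite{Be2}. The first fact provides $C_v$ and the second provides $\Omega_v$.
\end{proof}

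\section{Archimedean control on parameters}

\begin{lemma}\label{arch}
Suppose that $h^d(\psi)\ne0$.
\begin{enumerate}
\item\label{arch1} For infinite $w$, the parameter of each $\mu_{i,w}$ is a sum of distinct characters $(z/\bar z)^t$ with $t\in\frac12\Z$ and $|t|<N/2$.
\item\label{arch2} Some $n_i$ is at least $N-d$.
\end{enumerate}
In particular $\psi_\infty$ lies in a fixed finite set, and $h^d(\psi)\ll1$.
\end{lemma}

\begin{proof}
Write the parameter of $\mu_{i,w}$ as $\bigoplus_jz^{t_{ij}}\bar z^{u_{ij}}$, with $t_{ij}-u_{ij}\in\Z$. The infinitesimal character of the members of $\Pi_{\psi_v}$ is the multiset of numbers $t_{ij}+\frac{n_i-1}2-r$ with $0\le r<n_i$. By Wigner's lemma it equals $\{\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2\}$. So for each $i$ the $t_{ij}$ are distinct elements of $\frac12\Z$ with $|t_{ij}|<N/2$, and $t_{ij}+u_{ij}\in\Z$. As $\mu_{i,w}$ is unitary and generic, $|t_{ij}+u_{ij}|<1$. Hence $u_{ij}=-t_{ij}$, which proves (\ref{arch1}).

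Part (\ref{arch2}) is the consequence of \cite[Proposition 13.2]{BMM} used in \cite{MS}. It can also be read off from the description of real packets in \cite{MR}. For a parameter $\bigoplus_r(z/\bar z)^{t_r}\boxtimes\nu(l_r)$ with the infinitesimal character of the trivial representation, the packet consists of Vogan--Zuckerman modules $A_{\mathfrak q}$ whose Levi subgroup is $\prod_rU(a_r,b_r)$ with $a_r+b_r=l_r$. In $U(N-1,1)$, such a Levi subgroup is the product of $U(l-1,1)$ and a compact group, and in our case $l$ is one of the $n_i$. Let $\mathfrak u$ be the nilradical of $\mathfrak q$ and $\mathfrak p$ the noncompact part of $\g$. By \cite{VZ}, $A_{\mathfrak q}$ has no cohomology below degree $\dim(\mathfrak u\cap\mathfrak p)=(N-1)-(l-1)$. Thus $l\ge N-d$.
\end{proof}

\section{Summing over parameters}

For $m\le N$, let $\cF_m$ be the set of conjugate self-dual cuspidal representations $\mu$ of $GL_m(\A_E)$ that have the form in Lemma \ref{arch}(\ref{arch1}) at infinity, and have type $\Omega_v$ at every finite $v\nmid\gn$.

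\begin{lemma}\label{count}
We have $\sum_{\mu\in\cF_m}\rho(\mu)\ll1$.
\end{lemma}

\begin{lemma}\label{countSpeh}
If $n\ge2$ and $mn\le N$, then $\sum_{\mu\in\cF_m}\rho(\mu[n])\ll Q^{1-mn^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmX}]
It suffices to bound the part of \eqref{Mats} with a given list of pairs $(m_i,n_i)$, as there are finitely many lists. By Proposition \ref{single} and Lemma \ref{arch}, we may assume that $\mu_i\in\cF_{m_i}$ for all $i$, and that $(m,n)=(m_1,n_1)$ satisfies $n\ge N-d\ge2$. Sum the bound of Proposition \ref{single} over each $\mu_i$ separately. By the two lemmas, the sum over $\mu_1$ is $O(Q^{1-mn^2})$ and the others are $O(1)$. The total is
\[
\ll g_N\,Q^{1-mn^2-mn(N-mn)}\le g_N\,Q^{1-mn^2-n(N-mn)}=g_N\,Q^{1-nN}\le g_N\,Q^{1-N(N-d)}.
\]
Since $g_N\le Q^{N^2}\prod_{v\mid\gn}(1-1/q_v)$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
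Attach $\phi$ to $\mu\in\cF_m$ as in (C2). This map is at most two-to-one. We first find a compact open subgroup $J=\prod J_v$ of $U(m)(\A_f)$, independent of $\mu$ and $\gn$, such that $D(\phi_v,J_v)\ge1$ for all finite $v\nmid\gn$. Outside $S$ we take $J_v$ hyperspecial, which works because $\phi_v$ is unramified.

Let $v\in S$, and factor $\phi_v$ through as small a Levi subgroup as possible. For split $v$ this means writing $\phi_v=\bigoplus_j\tau_j$ with $\tau_j$ irreducible. For nonsplit $v$ it means writing
\[
\phi_v|_{L_w}=\phi_0\oplus\bigoplus_j(\tau_j\oplus\tau_j^*),
\]
where $\tau_j$ is irreducible, $*$ is the conjugate dual, and $\phi_0$ is a sum of distinct conjugate self-dual irreducibles. As $\mu_w$ has type $\Omega_v$, all constituents lie in a finite set up to unramified twist. There are then finitely many possible $\phi_0$: if $\tau$ and $\tau|\cdot|^s$ are both conjugate self-dual, then $\tau\simeq\tau|\cdot|^{2s}$, and so $|\cdot|^{2s\dim\tau}=1$. By (C3), only finitely many functions $J_v\mapsto D(\phi_v,J_v)$ occur. Each is positive for small $J_v$, so one choice of $J_v$ serves for all. We shrink it further so that $J$ is neat.

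Let $J(\gn)$ be the kernel of $J\to GL_m(\cO_F/\gn)$. At $v\mid\gn$, the packet of $\phi$ consists of an unramified twist of $\mu_w$. Hence the global packet has a member $\sigma$ with $\dim\sigma_f^{J(\gn)}\ge g_m\rho(\mu)$, and $\sigma$ occurs discretely by (C2). The condition at infinity places $\sigma_\infty$ in a fixed finite set of discrete series. Therefore $\sigma$ is cuspidal \cite[Theorem 4.3]{Wa}, and there is a fixed finite dimensional algebraic representation $V$ such that every $\sigma_\infty\otimes V$ has nonzero relative Lie algebra cohomology \cite[II.5]{BW}.

Let $Z(\gn)$ be the locally symmetric space of $U(m)$ of level $J(\gn)$. Cuspidal cohomology injects into ordinary cohomology \cite{Bo}, so
\[
g_m\sum_{\mu\in\cF_m}\rho(\mu)\le2\dim H^*(Z(\gn),V).
\]
Now $Z(\cO_F)$ has the homotopy type of a finite cell complex \cite{BS}, and $Z(\gn)$ covers it with degree $g_m$. Counting cells gives $\dim H^*(Z(\gn),V)\ll g_m$.
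\end{proof}

\begin{proof}[Proof of Lemma \ref{countSpeh}]
If $m=1$ then $\rho(\mu[n])=(g_1/g_n)\rho(\mu)\ll Q^{1-n^2}\rho(\mu)$, and we apply Lemma \ref{count}. Let $m\ge2$. The product over $v\mid\gn$ of Proposition \ref{speh} below is \eqref{key}. With Lemma \ref{count}, it gives
\[
\sum_{\mu\in\cF_m}\rho(\mu[n])\ll Q^{-m(m+1)n(n-1)/2}\sup_{\mu\in\cF_m}\rho(\mu)^{n-1},
\]
and the supremum is $O(1)$ by the same lemma. If $(m,n)\ne(2,2)$ then $(m+1)(n-1)\ge2n$, so the sum is $O(Q^{-mn^2})$. If $(m,n)=(2,2)$ then $\rho(\mu)\le Q^{-1}$ by Proposition \ref{GL2} below, so the sum is $O(Q^{-7})$, as required.
\end{proof}

\section{Bounds for fixed vectors in Speh representations}

We return to the local notation of Section \ref{notation}. Let $P_r=GL_{r-1}(k)\ltimes k^{r-1}$ be the mirabolic subgroup of $GL_r(k)$, formed by the matrices with last row $(0,\dots,0,1)$, and let $U_r$ be the upper unitriangular subgroup. We use two classical facts about an irreducible unitary smooth representation $\pi$ of $GL_r(k)$.
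\begin{enumerate}
\item[(a)] Every $P_r$-invariant Hermitian form on $\pi$ is a multiple of the $GL_r(k)$-invariant inner product \cite[Theorem A]{Be3}.
\item[(b)] If $\pi$ is generic, the integral $\int_{U_{r-1}\backslash GL_{r-1}(k)}|W(\diag(h,1))|^2\,dh$ converges for $W$ in its Whittaker model, and defines an invariant inner product \cite[\S1]{JS}, \cite[\S6]{Be3}.
\end{enumerate}

\begin{prop}\label{speh}
Let $\mu$ be an irreducible unitary generic representation of $GL_m(k)$, with $m\ge2$. For all $n\ge1$,
\[
\rho(\mu[n])\le q^{-\ell m(m+1)n(n-1)/2}\rho(\mu)^n .
\]
\end{prop}

\begin{proof}
Let $n\ge2$, and put $a=m(n-1)$, $r=mn$ and $\mu'=\mu|\cdot|^{(n-1)/2}$. The representation \eqref{costandard} contains $\mu[n-1]|\cdot|^{-1/2}\times\mu'$, which must therefore contain $\mu[n]$. So a vector of $\mu[n]$ is a function $f:GL_r(k)\to\mu[n-1]\otimes\mu'$ satisfying
\begin{equation}\label{law}
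f\left(\begin{pmatrix}x&*\\0&y\end{pmatrix}g\right)=|\det x|^{(m-1)/2}|\det y|^{-a/2}\big(\mu[n-1](x)\otimes\mu'(y)\big)f(g)
\end{equation}
for $x\in GL_a(k)$ and $y\in GL_m(k)$. We claim that $f$ is determined by its restriction to $GL_{r-1}(\go)$.

Although $\mu'$ is not unitary, it has a $P_m$-invariant inner product, given by the integral in (b). Indeed, passing from $\mu$ to $\mu'$ multiplies the integrand by $|\det h|^{n-1}$. This factor is bounded on the support of $W(\diag(h,1))$, because the simple roots are bounded on the support of a smooth Whittaker function.

Give $\mu[n-1]\otimes\mu'$ the resulting $GL_a(k)\times P_m$-invariant norm. By \eqref{law}, the function $\|f\|^2$ on $P_r$ descends to $P_r/k^{r-1}=GL_{r-1}(k)$. There it transforms on the left under $B_{a,m-1}(k)$ by $|\det x|^{m-1}|\det h|^{-a}$, where $x$ and $h$ are the diagonal blocks. This is exactly the modulus character of $B_{a,m-1}(k)$, so
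\[
f\longmapsto\int_{GL_{r-1}(\go)}\|f(g)\|^2\,dg
\]
is a $P_r$-invariant Hermitian form on $\mu[n]$. It is nonzero, since some $f\in\mu[n]$ has $f(1)\ne0$. By (a) it is definite, and the claim follows.

Now let $f$ be fixed by $K_\ell$. As $K_\ell$ is normal in $GL_r(\go)$, the values of $f$ on $GL_{r-1}(\go)$ lie in $\mu[n-1]^{K_\ell}\otimes\mu^{K_\ell}$. They are determined by the values at representatives for $B_{a,m-1}(\go/\varpi^\ell)\backslash GL_{r-1}(\go/\varpi^\ell)$. Hence
\[
\dim\mu[n]^{K_\ell}\le\frac{\gamma_{r-1}}{\gamma_a\gamma_{m-1}q^{\ell a(m-1)}}\dim\mu[n-1]^{K_\ell}\dim\mu^{K_\ell}.
\]
Since $\gamma_j/\gamma_{j-1}=q^{\ell(2j-1)}(1-q^{-j})$, this becomes
\[
\rho(\mu[n])\le\frac{\gamma_m/\gamma_{m-1}}{\gamma_r/\gamma_{r-1}}\,q^{-\ell a(m-1)}\rho(\mu[n-1])\rho(\mu)\le q^{-\ell m(m+1)(n-1)}\rho(\mu[n-1])\rho(\mu).
\]
Induction on $n$ finishes the proof.
\end{proof}

\section{A bound for fixed vectors in representations of $GL_2$}

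The first inequality below is proved in \cite{MS} for odd $q$, using the Weil representation. We deduce it from multiplicity one for a nonsplit torus, a known result \cite{Wal} whose proof by Gelfand's trick we include.

\begin{prop}\label{GL2}
Every irreducible smooth representation $\mu$ of $GL_2(k)$ satisfies $\dim\mu^{K_\ell}\le(q+1)q^{\ell-1}$. In particular $\rho(\mu)\le q^{-\ell}$.
\end{prop}

\begin{proof}
Let $L/k$ be the unramified quadratic extension, and identify $\go^2$ with $\go_L$. Then $M_2(k)=L\oplus Lj$, where $j$ is the conjugation $y\mapsto\bar y$. The anti-involution $x+yj\mapsto x+\bar yj$ sends each element to an $L^\times$-conjugate of itself: if $y\ne0$, conjugate by $\bar y$. It therefore fixes every function in $C_c^\infty(GL_2(k))$ that is invariant under conjugation by $L^\times=k^\times\go_L^\times$, and so these functions commute under convolution.

By Burnside's theorem, every endomorphism of $\mu^{K_\ell}$ is given by a bi-$K_\ell$-invariant function in $C_c^\infty(GL_2(k))$. Averaging over conjugation by $\go_L^\times$ shows that the commutant of $\go_L^\times$ on $\mu^{K_\ell}$ is commutative. Thus $\mu^{K_\ell}$ is a sum of distinct characters of $(\go_L/\varpi^\ell)^\times$. They all agree on the central subgroup $(\go/\varpi^\ell)^\times$, whose index is $(q+1)q^{\ell-1}$. This proves the first bound, and dividing by $\gamma_2$ gives $\rho(\mu)\le q^{-3\ell}(1-1/q)^{-2}\le q^{-\ell}$.
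\end{proof}

\end{document}
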